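# A Short Proof of the Global Optimality of Whittle's Index Policy for Minimizing the Age of Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a network in which two classes of users send updates over unreliable channels and only a fraction $\alpha$ of the users can transmit in each slot. Kriouile, Assaad and Maatouk proved that Whittle's index policy minimizes the average age in the many-users regime, from any initial state, provided that $\alpha$ exceeds an explicit bound. We give a short proof of their theorem. It rests on a single one-sided inequality for the proportion of scheduled users in the more reliable class. When both success probabilities are less than one, the proof needs no bound on $\alpha$.

## I. Introduction

A monitor that tracks remote sources needs its information to be recent. The Age of Information (AoI) [1] measures this by the time elapsed since the latest delivered update was generated. When many sources share a few channels, keeping the age small becomes a scheduling problem.

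A basic instance has $N$ users with unreliable links, at most $M$ of whom transmit at once. This is a restless bandit problem, and the authors of [2] derived Whittle's index policy [3] for it. The usual way to show that such a policy is asymptotically optimal is to show that its fluid model has a globally attracting fixed point [4], [5]. That step is often replaced by a hypothesis checked numerically, as in [6] for throughput and in [7] for the AoI. In [8], a fluid limit was used to study threshold policies in a different regime, where the number of channels stays bounded.

The closest work is that of Kriouile, Assaad and Maatouk [9], who proved global attraction for two classes under a lower bound on $\alpha=M/N$. Their bound makes the indices of the two classes alternate over the relevant ages. They then go through eleven cases to control the maximum and the minimum of the scheduled proportion over a sliding window, and show by contradiction that the two have the same limit. We know of no shorter proof in the literature. Our contributions are as follows.

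- We show that the minimum alone is enough. It is controlled by one inequality, proved by asking whether a single state is served in the next slot. Alternation plays no role, so the bound on $\alpha$ disappears.
- We add two complements, which the main proof does not use. One treats a perfectly reliable class, for which the fluid model need not converge. The other allows the limits in time and in $N$ to be taken in either order.

From [9] we keep the idea of following the scheduled proportion over a window, as well as a comparison of index increments found in the proof of their Lemma 2. The passage from a one-sided averaging inequality to convergence is in the spirit of Copson [10]; see also [11]. Everything we use is proved below.

Section II describes the model, and Section III recalls the relaxed problem and the index policy. Section IV proves asymptotic optimality. Section V gives two examples, and Section VI concludes.

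## II. System Model and Problem Formulation

### A. System Model

There are $N$ users. A proportion $\gamma_k>0$ of them belongs to class $k\in\{1,2\}$. In each slot $t=0,1,\dots$, at most $M=\alpha N$ users are scheduled, where $0<\alpha<1$. A scheduled user of class $k$ succeeds with probability $p_k$, independently of everything else, where $0<p_2<p_1\le1$. The age of a successful user is reset to $1$, and every other age increases by $1$.

A *state* is a pair $s=(k,i)$ of a class and an age. Let $Z^{k,N}_i(t)$ be the proportion of all users that are in state $(k,i)$ at time $t$. The vector $Z^N(t)$ belongs to
$$\mathcal Z=\Big\{z\ge0:\ \sum_i z^k_i=\gamma_k\ (k=1,2),\ \|z\|<\infty\Big\},\qquad \|z\|=\sum_{k,i} i\,|z^k_i| .$$
Thus $\|Z^N(t)\|$ is the mean age. As in [9], we fix an arbitrary finitely supported initial state $Z^N(0)=z(0)$, and let $N$ grow through values for which $\alpha N$ and $Nz(0)$ are integral.

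### B. Problem Formulation

The aim is to minimize $\limsup_{T\to\infty}C^N_T$ over causal policies, where
$$C^N_T=\frac1T\sum_{t=0}^{T-1}\mathbb E\,\|Z^N(t)\| .$$

## III. Relaxed Problem and Whittle's Index Policy

### A. Whittle's Index Policy

The index of state $(k,i)$ is [2]
$$w_k(i)=i+\frac{p_k\,i(i-1)}2,\qquad\text{so that}\qquad w_k(i+1)-w_k(i)=1+p_ki. \tag{1}$$
The policy schedules the $M$ users with the largest indices. We write $\prec$ for the order of the states by increasing index, with ties between states broken in any fixed way. A fixed rule is needed to define the fluid model, and the analysis in [9] uses the one that favors class 1.

### B. Relaxed Problem

The relaxed problem requires only that the long-run expected proportion of scheduled users be at most $\alpha$. Its optimal cost per user, $C^{RP}$, is a lower bound for the original problem. The next proposition is a standard description of its solution (see [2], [7]).

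**Proposition 1.** *For each $\lambda\ge0$ and each class $k$, there are a constant $g_k(\lambda)$ and a function $h_k\ge0$ of at most linear growth with the following property. If a user of age $i$ takes action $b\in\{0,1\}$ and moves to age $i'$, then*
$$i+\lambda b+\mathbb E\,h_k(i')-h_k(i)=g_k(\lambda)+r_k(i,b), \tag{2}$$
*where the slack $r_k(i,b)$ is nonnegative. It vanishes if $b=1$ and $w_k(i)\ge\lambda$, or if $b=0$ and $w_k(i)\le\lambda$. Moreover,*
$$C^{RP}=\max_{\lambda\ge0}\Gamma(\lambda),\qquad \Gamma(\lambda)=\sum_k\gamma_kg_k(\lambda)-\lambda\alpha .$$

*Proof.* See Appendix A. ∎

## IV. Asymptotic Optimality of Whittle's Index Policy

### A. Fluid Model

The policy leaves idle the lowest mass $1-\alpha$ in the order $\prec$. Given $z(t)\in\mathcal Z$, the scheduled mass in state $s$ is therefore
$$y_s(t)=\min\big\{z_s(t),\,(F_t(s)-1+\alpha)^+\big\},\qquad F_t(s)=\sum_{s'\preceq s}z_{s'}(t). \tag{3}$$
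Put $\alpha_k(t)=\sum_iy^k_i(t)$, so that $\alpha_1(t)+\alpha_2(t)=\alpha$. The fluid model $z(t+1)=\Phi(z(t))$ is given by
$$z^k_1(t+1)=p_k\alpha_k(t),\qquad z^k_{i+1}(t+1)=z^k_i(t)-p_ky^k_i(t). \tag{4}$$
The map $\Phi$ is continuous on $\mathcal Z$, and $\mathbb E[Z^N(t+1)\mid Z^N(t)]=\Phi(Z^N(t))$.

Write $h(z)=\sum_{k,i}h_k(i)z^k_i$. Averaging (2) over the users gives
$$\|z(t)\|+h(z(t+1))-h(z(t))=\Gamma(\lambda)+r_\lambda(t), \tag{5}$$
where $r_\lambda(t)\ge0$ is the average slack.

**Remark 1.** Suppose that $\|z(t)\|$ is bounded and that $r_\lambda(t)\to0$ for some $\lambda$. By (5), the time average of $\|z(t)\|$ tends to $\Gamma(\lambda)$, and this limit is at least $\Gamma(\lambda')$ for every $\lambda'$. Hence it equals $C^{RP}$.

### B. Global Optimality

The proof has three steps.

- We bound $\alpha_1(t+1)$ from below by an average of earlier values (Lemmas 1 and 2).
- We deduce that $\alpha_1(t)$ converges, and then that $z(t)$ converges (Theorem 1 and Proposition 2).
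- We return to the network with $N$ users (Theorem 2).

Define the instantaneous threshold of class 1 by
$$n(t)=\min\{i\ge1:\ F_t(1,i)>1-\alpha\}.$$
By (3), class 1 is idle at ages below $n(t)$, and every state above $(1,n(t))$ is scheduled in full. The first lemma says that this threshold is eventually bounded, and that the class-1 users below it have not been scheduled since their last update.

**Lemma 1.** *There is an integer $L$ such that, for all $t\ge L$:*

*(a) every state $s\preceq(1,n(t))$ has age at most $L$;*

*(b) $z^k_i(t)\le p_k\alpha_k(t-i)$ for $1\le i\le t$, with equality if $k=1$ and $i<n(t)$.*

*Proof.* See Appendix B. ∎

The following inequality is the heart of the argument. Let
$$m(t)=\min\{\alpha_1(t),\alpha_1(t-1),\dots,\alpha_1(t-L)\}.$$

**Lemma 2.** *For all $t\ge L$,*
$$\alpha_1(t+1)\ \ge\ (1-p_1)\,\alpha_1(t)+p_1\,m(t). \tag{6}$$

*Proof.* Let $n=n(t)$. We ask whether all the class-1 mass of age at least $n$ is scheduled at time $t+1$.

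*Suppose that it is.* If $n=1$, then $\alpha_1(t+1)=\gamma_1\ge\alpha_1(t)$ and (6) holds. Otherwise, this mass includes the class-1 transmissions that failed at time $t$. It also includes the users that were idle at age $n-1$ at time $t$. By Lemma 1,
$$\alpha_1(t+1)\ge(1-p_1)\alpha_1(t)+z^1_{n-1}(t)=(1-p_1)\alpha_1(t)+p_1\alpha_1(t-n+1),$$
and $n-1\le L$. This gives (6).

*Suppose that it is not.* Then every state below $(1,n)$ is idle at time $t+1$. Let $j\le L$ be the number of class-2 states below $(1,n)$. The class-2 ages greater than $j$ are scheduled in full at time $t$, and they are the only class-2 ages that can be scheduled at time $t+1$. If $j=0$, then $\alpha_2(t+1)\le\gamma_2=\alpha_2(t)$ and (6) holds. Otherwise, by Lemma 1,
$$\alpha_2(t+1)\le(1-p_2)\alpha_2(t)+z^2_j(t)\le(1-p_2)\alpha_2(t)+p_2\alpha_2(t-j).$$
Subtracting from $\alpha$ gives $\alpha_1(t+1)\ge(1-p_2)\alpha_1(t)+p_2m(t)$. This implies (6), because $p_2<p_1$ and $m(t)\le\alpha_1(t)$. ∎

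**Theorem 1.** *If $p_1<1$, then $\alpha_1(t)$ converges for every $z(0)\in\mathcal Z$.*

*Proof.* By (6), $\alpha_1(t+1)\ge m(t)$ for $t\ge L$. So $m(t)$ is nondecreasing, and it converges because it is bounded. Since $m(t+u)\ge m(t)$, iterating (6) gives
$$\alpha_1(t+u)-m(t)\ge(1-p_1)^u\big(\alpha_1(t)-m(t)\big),\qquad u\ge0 .$$
Taking the minimum over $0\le u\le L$, we obtain
$$0\le(1-p_1)^L\big(\alpha_1(t)-m(t)\big)\le m(t+L)-m(t)\longrightarrow0 .$$
Hence $\alpha_1(t)$ has the same limit as $m(t)$. ∎

Each class is served oldest first, so the scheduled proportions determine the rest of the dynamics.

**Proposition 2.** *If $\alpha_1(t)$ converges, then $\|z(t)-z^*\|\to0$, where $z^*$ is the unique fixed point of $\Phi$. Moreover, $\|z^*\|=C^{RP}$.*

*Proof.* See Appendix C. ∎

We can now prove the main result of [9] (their Proposition 16), for every value of $\alpha$.

**Theorem 2.** *Let $0<p_2<p_1<1$ and $0<\alpha<1$. Under Whittle's index policy, from any initial state,*
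$$\lim_{t\to\infty}\lim_{N\to\infty}\mathbb E\,\|Z^N(t)-z^*\|=0$$
*and*
$$\lim_{T\to\infty}\lim_{N\to\infty}C^N_T=C^{RP}. \tag{7}$$

*Proof.* Fix $t$. The vectors $Z^N(t)$ and $z(t)$ are supported on a finite set of states that does not depend on $N$. On such vectors, $\Phi$ is Lipschitz by (3) and (4). Given $Z^N(t)$, the vector $Z^N(t+1)$ has mean $\Phi(Z^N(t))$, and each coordinate has variance at most $1/(4N)$. Hence
$$\mathbb E\|Z^N(t+1)-z(t+1)\|^2\le c_t\Big(\frac1N+\mathbb E\|Z^N(t)-z(t)\|^2\Big),$$
with $c_t$ independent of $N$. By induction, $\mathbb E\|Z^N(t)-z(t)\|^2=O(1/N)$ for each fixed $t$. Both claims now follow from Theorem 1 and Proposition 2. ∎

### C. Two Complements

Assumption 1 of [9] is the condition
$$\alpha>\frac1{1+(D-2)p_2}, \tag{8}$$
where $D$ is the positive root of the quadratic equation $w_2(D+1)=w_1(D)$.

The convergence argument of [9] also needs $p_1<1$ (see their Proposition 13). Indeed, when $p_1=1$ the fluid model can oscillate forever, even under (8), as Section V shows. Since [9] does not explicitly exclude this endpoint, we check that its conclusion about the cost remains true there.

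**Proposition 3.** *Let $p_1=1$, assume (8), and break ties in favor of class 1, as in [9]. Then the time average of $\|z(t)\|$ tends to $C^{RP}$ for every $z(0)\in\mathcal Z$, and (7) holds.*

*Proof.* See Appendix D. ∎

Formula (7) takes the limits in the order used in [9]. The opposite order, which compares long-run costs at fixed $N$, gives the same value.

**Proposition 4.** *Under the hypotheses of Theorem 2 or of Proposition 3, $\lim_{N\to\infty}\limsup_{T\to\infty}C^N_T=C^{RP}$.*

*Proof.* See Appendix E. ∎

## V. Numerical Examples

Both examples have $\gamma_1=\gamma_2=1/2$ and can be checked by hand.

### A. The Fixed Point

Take $p_1=0.8$, $p_2=0.5$ and $\alpha=0.5$, the parameters simulated in [9]. The fixed point has $\alpha_1=\alpha_2=0.25$ and
$$z^{1,*}=(0.2,\ 0.2,\ 0.08,\ 0.016,\dots),\qquad z^{2,*}=(0.125,\ 0.125,\ 0.125,\ 0.0625,\dots).$$
Only the state $(1,2)$ is partly scheduled, and $C^{RP}=2.3$. For these channels, (8) requires $\alpha$ to exceed about $0.36$. Theorem 2 covers the smaller values as well.

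### B. Oscillation When $p_1=1$

Take $p_1=1$, $p_2=0.5$ and $\alpha=0.55$, so that (8) holds. Start from $z^1=(0.26,0.24)$ and $z^2=(0.15,0.15,0.2)$. By induction, $z^2_1(t)$ and $z^2_2(t)$ stay in $[0.145,0.155]$, and the partly scheduled state is always $(2,2)$. The two groups of class 1 therefore transmit in turn, and $\alpha_1(t)$ alternates between $0.24$ and $0.26$.

## VI. Conclusion

For two classes of users, the global optimality of Whittle's index policy follows from the one-sided inequality (6), which holds for every $\alpha$. Its proof uses the fact that an upper bound for one class is a lower bound for the other. Three or more classes would therefore need a further idea.

## Appendix A: Proof of Proposition 1

Drop the class index, and write $\lambda=w(\ell)+\delta(1+p\ell)$ with an integer $\ell\ge0$ and $0\le\delta<1$. Define
$$g=\ell+\delta+1/p,\qquad h(1)=0,\qquad h(i+1)-h(i)=\max\{g-i,\,1/p\}.$$
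Summing the increments gives $p\,h(\ell+1)=\lambda-\delta$. Hence $d(i)=p\,h(i+1)-\lambda$ equals $i-\ell-\delta$ for $i\ge\ell$, and is nonpositive for $i\le\ell$. It follows that $i+h(i+1)-h(i)-g=d(i)^+$. So (2) holds with $r(i,b)=d(i)^+-b\,d(i)$, which has the stated properties.

Take a policy of finite cost that is feasible for the relaxed problem, and sum (2) over the users and over $t<T$. The expected mean age at time $T$ is bounded along a subsequence, so the telescoping terms are negligible along it. The cost is therefore at least $\Gamma(\lambda)$.

Conversely, the rule "transmit if $w_k(i)>\lambda$" schedules a long-run proportion $\sum_k\gamma_k/(1+p_k\ell_k)$, where $\ell_k$ is the value of $\ell$ for class $k$. This is a step function of $\lambda$ that decreases from $1$ to $0$. Take the first $\lambda$ at which it is at most $\alpha$. A suitably biased coin toss at time $0$ between this rule and "transmit if $w_k(i)\ge\lambda$" schedules exactly $\alpha$ on average and has zero slack. By (2), its cost is $\Gamma(\lambda)$. ∎

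## Appendix B: Proof of Lemma 1

Call the mass $p_k\alpha_k(u)$ reset in slot $u$ a *cohort*. What remains of it at time $u+i$ is $z^k_i(u+i)$, which proves the inequality in (b).

We claim that $w_2(j)\le w_1(i)$ implies $w_2(j+1)<w_1(i+1)$. If $p_2j\ge p_1i$, then $j>i$ and (1) gives $w_2(j)>w_1(i)$. So the hypothesis forces $p_2j<p_1i$, and the claim follows from the increments in (1).

Consequently, all the mass in states $\preceq(1,i)$ moves to states $\preceq(1,i+1)$, whether or not it is reset. Thus $F_{t+1}(1,i+1)\ge F_t(1,i)$, and
$$n(t+1)\le n(t)+1 .$$
A class-1 cohort that is younger than the threshold has therefore always been younger than it, and has never been scheduled. This proves the equality in (b).

For (a), choose an integer $H>1/(p_2\alpha)$. Suppose that $n(u)>H$ in $H$ consecutive slots. Then no mass of age at most $H$, in either class, is scheduled in these slots. Each of them resets a mass of at least $p_2\alpha$, so the total mass exceeds $1$, which is impossible. Together with $n(t+1)\le n(t)+1$, this gives $n(t)\le2H$ for $t\ge H$. The age of a state never exceeds its index, so $L=\lceil w_1(2H)\rceil$ works. ∎

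## Appendix C: Proof of Proposition 2

*Convergence.* Let $G^k_i(t)=\sum_{j>i}z^k_j(t)$. Since each class is served oldest first,
$$G^k_0(t)=\gamma_k,\qquad G^k_{i+1}(t+1)=G^k_i(t)-p_k\min\{\alpha_k(t),G^k_i(t)\}. \tag{9}$$
By induction on $i$, each $G^k_i(t)$ has a limit $G^{k,*}_i$. So $z(t)$ has a coordinatewise limit $z^*$. By Lemma 1(a), ages greater than $L$ are eventually always scheduled, so that
$$G^k_{i+1}(t+1)=(1-p_k)\,G^k_i(t)\qquad(i,t\ge L). \tag{10}$$
Thus $G^{k,*}_i$ decays geometrically and $z^*\in\mathcal Z$. The finite quantity $e(t)=\sum_{i\ge L}|G^k_i(t)-G^{k,*}_i|$ satisfies $e(t+1)=(1-p_k)e(t)+o(1)$, so it tends to $0$. Hence $\|z(t)\|=\sum_k\sum_{i\ge0}G^k_i(t)$ tends to $\|z^*\|$, and Scheffé's lemma gives $\|z(t)-z^*\|\to0$. By continuity, $\Phi(z^*)=z^*$.

*Uniqueness.* By (9), a fixed point is determined by its value of $\alpha_1$. Suppose that two fixed points $z$ and $\tilde z$ have $\alpha_1<\tilde\alpha_1$, and so $\alpha_2>\tilde\alpha_2$. Induction in (9) gives $G^1\ge\tilde G^1$ and $G^2\le\tilde G^2$.

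Let $i$ be the youngest class-1 age scheduled in $\tilde z$, and let $j$ be the youngest class-2 age scheduled in $z$. Since $G^1_{i-1}\ge\tilde G^1_{i-1}\ge\tilde\alpha_1>\alpha_1$, some class-1 mass of age at least $i$ is idle in $z$. Hence $(1,i)\prec(2,j)$. The symmetric argument in $\tilde z$ gives $(2,j)\prec(1,i)$, a contradiction.

*Cost.* Let $\lambda$ be the lowest index scheduled at $z^*$. The constant trajectory $z^*$ has $r_\lambda=0$, so Remark 1 gives $\|z^*\|=C^{RP}$. Thus $z^*$ is the stationary distribution of an optimal threshold policy for the relaxed problem. ∎

## Appendix D: Proof of Proposition 3

The finite-horizon estimate in the proof of Theorem 2 holds for $p_1=1$, so it suffices to treat the fluid model. Let $a(t)=\alpha_1(t)/\alpha$, with lower and upper limits $\underline a$ and $\overline a$. By Proposition 2, we may assume that $\underline a<\overline a$.

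*1) The idle mass.* Let $J=\lceil(1-\alpha)/(p_2\alpha)\rceil$. By (8), $J+1<D$, so the order begins
$$(2,1)\prec(1,1)\prec(2,2)\prec\dots\prec(2,J+1)\prec(1,J+1).$$
Therefore, for both classes,
$$F_{t+1}(k,i+1)\ge F_t(k,i)\qquad(i\le J). \tag{11}$$

We claim that $F_t(1,J)\ge1-\alpha$ for $t\ge J$. If none of the mass reset in the preceding $J$ slots is scheduled again before $t$, then $F_t(1,J)\ge Jp_2\alpha\ge1-\alpha$. Otherwise, $F_u(1,i)>1-\alpha$ for some $u<t$ and $i\le J-(t-u)$, and (11) proves the claim.

By (11) again, a state with $F_t(k,i)<1-\alpha$ holds a cohort that has never been scheduled. So the idle mass consists of intact cohorts, taken in the above order, followed by part of one more.

*2) A picture on the line.* Divide class-$k$ masses by $p_k\alpha$. The two cohorts of slot $u$ then have lengths $a(u)$ and $1-a(u)$. Lay them on $[u,u+1]$ with class 1 on the left, and put $B=\bigcup_u[u,u+a(u)]$. At time $t\ge J$, the idle mass is the interval $[x(t),t]$, where
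$$x(t)=t-X(a(t)),\qquad X(v)=\frac{\gamma_1}\alpha-v+\frac1{p_2}\Big(\frac{\gamma_2}\alpha-1+v\Big).$$
The function $X$ is strictly increasing, and $X(a(t))\ge(1-\alpha)/\alpha$. Counting the idle and scheduled mass of class 1, and then subtracting at consecutive times, gives
$$\big|B\cap[x(t),t+1]\big|=\frac{\gamma_1}{\alpha},\qquad a(t)=\int_{x(t-1)}^{x(t)}\mathbf 1_B . \tag{12}$$

*3) The extreme values.* By compactness, a sequence of time shifts of $a$ converges pointwise to a two-sided sequence with values in $[\underline a,\overline a]$ and with value $\overline a$ at time $0$. In this step only, $a$ denotes that sequence. It satisfies (12). It also takes the value $\underline a$ in every $L+1$ consecutive slots, because Lemma 2 shows that $m(t)/\alpha$ increases to $\underline a$. Let $B_v=\bigcup_u[u,u+v]$. This set has measure $v$ in every unit interval, and $B_{\underline a}\subseteq B\subseteq B_{\overline a}$.

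Write $-X(\overline a)=-P+\psi$, with an integer $P\ge1$ and $0\le\psi<1$. Suppose that $a(t)=\overline a$. Then $x(t-1)\ge x(t)-1$, so (12) forces
$$B\cap[x(t-1),x(t)]=B_{\overline a}\cap[x(t)-1,x(t)]$$
up to a null set.

If $\psi<\overline a$, the points just to the right of $x(t)-1$ lie in $B_{\overline a}$. Then $x(t-1)=x(t)-1$, that is, $a(t-1)=\overline a$. Iterating, $a$ is never equal to $\underline a$ before time $t$, a contradiction. So $\psi\ge\overline a$. It follows that $a(t-P)=\overline a$ and, by (12), that $a(t-P+1)+\dots+a(t)=\gamma_1/\alpha$. Iterating, the mean of $a$ over negative times is $\gamma_1/(\alpha P)$.

Similarly, write $-X(\underline a)=-P'+\psi'$ with $0<\psi'\le1$, and suppose that $a(t)=\underline a$. Now $x(t-1)\le x(t)-1$, and the last displayed equality holds with $B_{\underline a}$. If $\psi'\le\underline a$, the points just to the left of $x(t)-1$ lie in $B_{\underline a}$, which forces $a(t-1)=\underline a$. Iterating from a positive time contradicts $a(0)=\overline a$. So $\psi'>\underline a$ and $a(t-P')=\underline a$. As before, the mean over negative times is $\gamma_1/(\alpha P')$. Hence $P'=P$.

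*4) Conclusion.* We have shown that $-P+\overline a\le-X(v)\le-P+1$ on $[\underline a,\overline a]$. The original trajectory therefore satisfies
$$t-P+a(t-P)-o(1)\le x(t)\le t-P+1+o(1).$$
This says that the scheduled mass below $(2,P)$ and the idle mass above $(2,P)$ both tend to $0$. Both involve only ages at most $L$, so $r_\lambda(t)\to0$ for $\lambda=w_2(P)$. By (10), $\|z(t)\|$ is bounded, and Remark 1 applies. ∎

## Appendix E: Proof of Proposition 4

We use the standard invariant-measure argument (compare [5]). Let $V(z)=\sum_{k,i}w_k(i)z^k_i$. The scheduled users carry at least a fraction $\alpha$ of $V(z)$, and each success lowers the next value of an index by at least its current value. By (1),
$$V(\Phi(z))\le(1-p_2\alpha)V(z)+1+\|z\|\le(1-p_2\alpha/2)V(z)+c$$
for a constant $c$, since $w_k$ grows quadratically. So $\mathbb E\,V(Z^N(t))$ is bounded uniformly in $N$ and $t$.

Take any sequence along which both $N$ and $T$ tend to infinity, and consider the law of $Z^N(\tau)$ with $\tau$ uniform on $\{0,\dots,T-1\}$. The sublevel sets of $V$ are compact in $\mathcal Z$, and $\|z\|^2\le2V(z)/p_2$. Along a subsequence, these laws therefore converge to a law $\pi$, and $C^N_T\to\int\|z\|\,d\pi<\infty$.

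Let $f$ be a bounded Lipschitz function of finitely many coordinates. The variance bound in the proof of Theorem 2 gives
$$\mathbb Ef(Z^N(t+1))-\mathbb Ef(\Phi(Z^N(t)))=O(N^{-1/2}),$$
uniformly in $t$. Hence $\pi$ is invariant under $\Phi$, and for every integer $R\ge1$,
$$\int\|z\|\,d\pi=\int\frac1R\sum_{t=0}^{R-1}\|\Phi^t(z)\|\,d\pi .$$
As $R\to\infty$, the integrand tends pointwise to $C^{RP}$, by Theorem 1 and Proposition 2, or by Proposition 3. It is uniformly integrable, being an average of identically distributed integrable variables. Thus $C^N_T\to C^{RP}$ whenever $N$ and $T$ both tend to infinity, which implies the claim. ∎
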